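\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\EE{\mathcal{E}}
\def\ZZ{\mathcal{Z}}
\newcommand{\Rpunc}{R_\textnormal{punc}}
\newcommand{\Opunc}{\Omega_\textnormal{punc}}
\newcommand{\Apunc}{A_\textnormal{punc}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thm1}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the classification of tiling $C^*$-algebras]{A short proof of the classification of tiling $C^*$-algebras}
\author{Claude}
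\date{Autonomous unpublished manuscript}

\begin{abstract}
Ito, Whittaker and Zacharias showed that the $C^*$-algebra of an aperiodic, repetitive tiling with finite local complexity is $\ZZ$-stable and is determined by its Elliott invariant. We give a short proof which takes place on the punctures of a single tiling. One explicit partition of unity bounds the nuclear dimension. The same partition of unity lets us write down approximately central generators of dimension drop algebras, so that $\ZZ$-stability follows without quasitilings, Cuntz comparison, or any implication from the Toms--Winter conjecture.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

To apply the classification theorem for simple nuclear $C^*$-algebras \cite{EGLN,GLN,TWW} to a concrete example, one has to verify a regularity property, and this is usually where the work lies. The examples considered here are the algebras $\Apunc$ that Kellendonk \cite{Kel} attached to aperiodic and repetitive tilings of $\R^d$ with finite local complexity (FLC). We give a short proof of the following theorem of Ito, Whittaker and Zacharias \cite[Theorem~1 and Section~8]{IWZ}.

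\begin{thm1}[see Theorem~\ref{dimnuc}, Corollary~\ref{classified} and Theorem~\ref{Zstable}]\label{main}
The $C^*$-algebra of an aperiodic and repetitive tiling of $\R^d$ with FLC has finite nuclear dimension and is $\ZZ$-stable. Two such algebras are isomorphic if and only if their Elliott invariants are isomorphic.
\end{thm1}

The earlier proofs known to us establish one of the two regularity properties and obtain the other from a deep general theorem. The proof in \cite{IWZ} adapts the method of \cite{CJKMST,Kerr}. It uses almost finiteness, groupoid crossed products and an Ornstein--Weiss theorem for groupoids to verify tracial $\ZZ$-stability. This gives $\ZZ$-stability through \cite{HO}, which rests on Matui and Sato's property~(SI) \cite{MS}, and then finite nuclear dimension through \cite{CETWW}. Ma and Wu \cite{MW} replace the quasitilings by nested castles and treat many more groupoids, but their last two steps are the same.

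In the other direction, nuclear dimension can be bounded using the tube dimension estimates of Enstad, Favre and Raum \cite{EFR}, or by passing to a $\mathbb{Z}^d$-action as in \cite{SW} and applying Szab\'o's theorem \cite{Sza}. The shortest route we know is that of Austad and B\"onicke \cite{AB}, who bound the dynamic asymptotic dimension of principal ample groupoids of polynomial growth by iterated ball carving. One then appeals to \cite[Theorem~8.6]{GWY} for finite nuclear dimension, and to Winter's theorem \cite{Win12} for $\ZZ$-stability.

We use none of these results. We regard $\Apunc$ as generated by weighted translations of the punctures of one tiling, and observe that an operator which moves patches to identical patches, with slowly varying weights, is approximately central. Both regularity properties follow by writing down such operators. Apart from standard facts about $\Apunc$, we quote only the classification theorem and the description of $\ZZ$-stability by generators and relations.

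Most of the ingredients have a history. The nuclear dimension estimate is a distillation of known ideas: the greedy construction of markers (see for example \cite{KST}), Szab\'o's use of boundedly many translates of a marker set \cite{Sza}, and compression by a slowly varying partition of unity \cite{WZ,GWY}. Voronoi cells serve as F{\o}lner sets in \cite[Lemma~6.3]{Matui}. Our order zero map is a version of those in \cite{CJKMST,Kerr,IWZ}, built from two nested partitions in the spirit of \cite{MW}. The step that we have not found elsewhere is the explicit construction of an \emph{approximately central} element $v$ which absorbs the defect of this map. It takes the place of both Cuntz comparison and property~(SI).

Section~\ref{sec:tilings} restates the hypotheses on the tiling in terms of its punctures. Section~\ref{sec:algebra} recalls Kellendonk's algebra and proves our one commutator estimate. The nuclear dimension bound is in Section~\ref{sec:dimnuc}, at the end of which the classification is complete. Section~\ref{sec:Z} contains the proof of $\ZZ$-stability.

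\section{Tilings and their local functions}\label{sec:tilings}

We refer to \cite{Kel,KP} for background. Write $B_s(\xi)$ for the closed ball of radius $s$ about $\xi\in\R^d$. A \emph{tiling} $T$ is a cover of $\R^d$ by tiles with disjoint interiors, each a translate of one of finitely many labelled prototiles homeomorphic to a closed ball. The patch $T\sqcap B_s(\xi)$ consists of the tiles which meet $B_s(\xi)$. The \emph{continuous hull} $\Omega$ is the completion of the set of translates of $T$ in the tiling metric, in which tilings are close when small translates of them agree on a large ball about the origin.

\begin{definition}
A tiling $T$ has \emph{FLC} if for each $s$ there are only finitely many patches $T\sqcap B_s(\xi)$ up to translation. It is \emph{repetitive} if each patch of $T$ has a translate in $T$ within bounded distance of every point of $\R^d$. It is \emph{aperiodic} if no tiling in $\Omega$ is fixed by a nonzero translation.
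\end{definition}

From now on $T$ is a fixed tiling with these three properties, so $\Omega$ is compact. Marking an interior point of each prototile gives each tile $t$ a \emph{puncture} $x(t)$. Let $\Lambda\subset\R^d$ be the set of punctures of $T$. It is uniformly discrete, and it is \emph{relatively dense}, meaning that it meets every ball of some fixed radius. A set is \emph{$R$-separated} if its distinct points are more than $R$ apart.

\begin{definition}
For $x,y\in\Lambda$ and $s>0$, write $x\sim_s y$ if
\[
\{t-x\mid t\in T,\ x(t)\in B_s(x)\}=\{t-y\mid t\in T,\ x(t)\in B_s(y)\}.
\]
A function on $\Lambda$ is \emph{local} (or pattern equivariant) if it is constant on the $\sim_s$-classes for some $s$. A subset of $\Lambda$ is \emph{local} if its indicator function is.
\end{definition}

It is immediate from the definition that
\begin{equation}\label{nearby}
x\sim_{s+s'}y,\quad |z|\le s',\quad x+z\in\Lambda
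\quad\Longrightarrow\quad y+z\in\Lambda,\quad x+z\sim_s y+z.
\end{equation}
Consequently, a function is local whenever its value at $x$ is determined by the positions, relative to $x$, of the punctures within a fixed distance of $x$, together with the values of finitely many local functions at those punctures. We use this without further comment.

\begin{lemma}\label{classes}
For each $s>0$ there are finitely many $\sim_s$-classes, and each is relatively dense. For each $R>0$ there is an $s$ such that every $\sim_s$-class is $R$-separated.
\end{lemma}
\begin{proof}
The first sentence follows from FLC and repetitivity, applied to the patches $T\sqcap B_s(x)$. If the second fails, then for each $s\in\N$ there are punctures $x_s\sim_s x_s+z_s$ with $0<|z_s|\le R$. By FLC there are finitely many possibilities for $z_s$. So along a subsequence $z_s$ is a constant $z\ne0$, and $T-x_s$ converges to some $T'\in\Omega$. The tilings $T-x_s$ and $T-x_s-z$ agree on larger and larger balls about the origin. Hence $T'=T'-z$, contradicting aperiodicity.
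\end{proof}

\section{Kellendonk's $C^*$-algebra and approximately central shifts}\label{sec:algebra}

Let $\Opunc\subset\Omega$ be the Cantor set of tilings with a puncture at the origin, and let $\Rpunc$ be the \'etale groupoid of translational equivalence on $\Opunc$. Kellendonk's algebra is $\Apunc\coloneqq C_r^*(\Rpunc)$. We recall its standard properties from \cite{Kel,KP}.

The algebra $\Apunc$ is separable, unital and infinite dimensional, and it is simple because $\Rpunc$ is minimal and principal. It is Morita equivalent to $C(\Omega)\rtimes\R^d$. It therefore satisfies the UCT, since the bootstrap class is closed under crossed products by $\R$ and under stable isomorphism \cite{RS}.

The algebra is densely spanned by a set $\EE$ of partial isometries $e(P,t,t')$, indexed by patches $P$ and tiles $t,t'\in P$. It acts faithfully on $\ell^2(\Lambda)$, where $e(P,t,t')$ sends $\delta_x$ to $\delta_{x+x(t')-x(t)}$ if $P-x(t)\subset T-x$, and to $0$ otherwise. We identify $\Apunc$ with its image. Thus each $e\in\EE$ has the form
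\begin{equation}\label{generator}
e\delta_x=1_E(x)\,\delta_{x+w}
\end{equation}
for a local set $E$ and a vector $w$. We say that $r>0$ is \emph{large for $e$} if $|w|\le r$ and $E$ is a union of $\sim_r$-classes. This holds for all sufficiently large $r$.

Conversely, let $f:\Lambda\to\C$ and $p:\Lambda\to\R^d$ be local, with $x+p(x)\in\Lambda$ for all $x$ in $\supp f\coloneqq\{x\mid f(x)\neq0\}$. Then the operator
\[
S(f,p)\delta_x\coloneqq f(x)\,\delta_{x+p(x)}
\]
belongs to $\Apunc$. Indeed, for large $s$ we have $|p|<s$, and $f(x)$ and $p(x)$ depend only on the patch $P=(T-x)\sqcap B_s(0)$. So $S(f,p)$ is a linear combination of generators associated to these finitely many patches. We only ever specify $p$ on $\supp f$, and we write $f$ for the multiplication operator $S(f,0)$.

\begin{definition}
Let $r,\lambda>0$. The \emph{$r$-components} of a set $D\subset\Lambda$ are the classes of the equivalence relation on $D$ generated by $|x-y|\le r$. The operator $S(f,p)$ is an \emph{$(r,\lambda)$-shift} if
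\begin{enumerate}[label=(\roman*)]
\item $f$ takes values in $[0,1]$ and is $(\lambda/r)$-Lipschitz;
\item $p$ is constant on each $r$-component of $\supp f$; and
\item the map $\sigma(x)\coloneqq x+p(x)$ is injective on $\supp f$, and $\sigma(x)\sim_r x$ there.
\end{enumerate}
\end{definition}

\begin{lemma}\label{central}
Fix $\lambda>0$, and for each $r>0$ let $b_r$ be an $(r,\lambda)$-shift. Then $\|[a,b_r]\|\to0$ as $r\to\infty$, for every $a\in\Apunc$.
\end{lemma}
\begin{proof}
The $b_r$ are contractions, so we may take $a=e$ as in \eqref{generator}. Let $r$ be large for $e$, and write $b_r=S(f,p)$. By (iii), a point $x\in\supp f$ lies in $E$ exactly when $\sigma(x)$ does, so $[e,b_r]\delta_x=0$ for all $x\notin E$. By (ii), we have $\sigma(x+w)=\sigma(x)+w$ when $x$ and $x+w$ both lie in $\supp f$. Hence, for $x\in E$,
\[
[e,b_r]\delta_x=\big(f(x)-f(x+w)\big)\cdot
\begin{cases}
\delta_{\sigma(x)+w}&\text{if }f(x)\neq0,\\
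\delta_{\sigma(x+w)}&\text{if }f(x)=0\neq f(x+w),\\
0&\text{otherwise.}
\end{cases}
\]
Within each of the first two cases, distinct $x$ give distinct basis vectors. So (i) yields $\|[e,b_r]\|\le2\lambda|w|/r$.
\end{proof}

\section{Nuclear dimension of tiling algebras}\label{sec:dimnuc}

An \emph{$R$-net} is a local, $R$-separated set $Y\subset\Lambda$ such that every puncture is within distance $R$ of $Y$.

\begin{lemma}[cf.\ \cite{KST}]\label{net}
For every $R>0$ there is an $R$-net.
\end{lemma}
\begin{proof}
By Lemma~\ref{classes}, $\Lambda$ is a union of local $R$-separated sets $E_1,\ldots,E_N$. Put $Y_0=\emptyset$ and
\[
Y_i=Y_{i-1}\cup\{x\in E_i\mid B_R(x)\cap Y_{i-1}=\emptyset\}.
\]
Inductively, $Y_i$ is local and $R$-separated, and every point of $E_i$ is within $R$ of $Y_i$. So $Y_N$ is an $R$-net.
\end{proof}

For the rest of the paper, fix a maximal $1$-separated subset $\{z_1,\ldots,z_m\}$ of $B_5(0)\subset\R^d$. The balls $B_1(z_k)$ cover $B_5(0)$, and comparing volumes gives $m\le11^d$.

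\begin{lemma}\label{partition}
For every $r>0$ there are local $(\sqrt m/r)$-Lipschitz functions $h_1,\ldots,h_m:\Lambda\to[0,1]$ such that $\sum_kh_k^2=1$, and such that every $r$-component of every $\supp h_k$ has diameter at most $4r$.
\end{lemma}
\begin{proof}
Let $Y$ be a $5r$-net, and define local $(1/r)$-Lipschitz functions by
\[
f_k(x)=\max\{0,\ 2-\dist(x,Y+rz_k)/r\}.
\]
The support of $f_k$ is covered by the balls $B_{2r}(y+rz_k)$ for $y\in Y$. These are more than $r$ apart, so each $r$-component lies in one of them. Every puncture $x$ lies in $B_{5r}(y)$ for some $y\in Y$, and hence in some $B_r(y+rz_k)$, where $f_k\ge1$. So the vector $f(x)=(f_1(x),\ldots,f_m(x))$ has Euclidean norm at least $1$. Put $h_k=f_k/|f|$. The Lipschitz bound holds because $u\mapsto u/|u|$ is $1$-Lipschitz on $\{u\in\R^m\mid |u|\ge1\}$.
\end{proof}

Recall from \cite{WZ} that $A$ has nuclear dimension at most $m-1$ if its identity map is a point-norm limit of maps $\sum_{k=1}^m\phi_k\psi_k$, where $\psi_k:A\to F_k$ and $\phi_k:F_k\to A$ are completely positive and contractive (c.p.c.), each $F_k$ is finite dimensional, and each $\phi_k$ has order zero, that is, preserves orthogonality.

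\begin{thm}\label{dimnuc}
The nuclear dimension of $\Apunc$ is at most $11^d-1$.
\end{thm}
\begin{proof}
Given $r$, take $h_1,\ldots,h_m$ from Lemma~\ref{partition}, and fix $k$. Call two $r$-components $K,K'$ of $\supp h_k$ \emph{alike} if $K'=K+z$ for some $z$, with $x+z\sim_rx$ and $h_k(x+z)=h_k(x)$ for all $x\in K$. Since $h_k$ is local and the components have bounded diameter, there are finitely many classes, with representatives $K_1,\ldots,K_N$, say. Define a c.p.c.\ map by
\[
\psi_k:\Apunc\to F_k\coloneqq\bigoplus_{i=1}^NB(\ell^2(K_i)),\qquad
\psi_k(a)=\big(1_{K_i}h_kah_k1_{K_i}\big)_{i=1}^N.
\]
Let $\phi_k:F_k\to B(\ell^2(\Lambda))$ be the $*$-homomorphism which places a translate of the $i$-th matrix on every component in the class of $K_i$. It sends each matrix unit to an operator $S(1_E,p)$ with $E$ local and $p$ constant, so it takes values in $\Apunc$.

Let $e\in\EE$, and let $r$ be large for $e$. Then $h_keh_k$ preserves $\ell^2(K)$ for each component $K$, and acts in the same way on components which are alike. Thus $\phi_k\psi_k(e)=h_keh_k$. Each $h_k$ is an $(r,\sqrt m)$-shift, so Lemma~\ref{central} gives
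\[
\sum_{k=1}^m\phi_k\psi_k(e)-e=\sum_{k=1}^mh_k[e,h_k]\longrightarrow0\qquad\text{as }r\to\infty.
\]
The maps $\sum_k\phi_k\psi_k$ have norm at most $m$, so the convergence extends to all of $\Apunc$.
\end{proof}

The classification theorem \cite[Corollary~D]{TWW}, which builds on \cite{EGLN,GLN}, states that two separable, unital, simple, infinite dimensional $C^*$-algebras which have finite nuclear dimension and satisfy the UCT are isomorphic if and only if their Elliott invariants are. Theorem~\ref{dimnuc} and the facts recalled in Section~\ref{sec:algebra} supply all of these hypotheses.

\begin{cor}\label{classified}
The $C^*$-algebras of aperiodic and repetitive tilings with FLC are classified by the Elliott invariant.\qed
\end{cor}

\section{$\ZZ$-stability of tiling algebras}\label{sec:Z}

We use the following criterion. Its first condition is R{\o}rdam and Winter's presentation of the dimension drop algebra $Z_{n,n+1}$ \cite[Proposition~5.1]{RW}, so it asks for approximately central copies of the building blocks of $\ZZ$. It involves neither simplicity nor nuclearity.

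\begin{thm}[{\cite[Proposition~2.3]{Win10}}]\label{criterion}
Let $A$ be a separable unital $C^*$-algebra. Suppose that for every $n\in\N$, finite set $F\subset A$ and $0<\epsilon<1$ there are a c.p.c.\ order zero map $\phi:M_n\to A$ and an element $v\in A$ such that
\begin{enumerate}[label=(\roman*)]
\item $\|v^*v-(1-\phi(1))\|<\epsilon$ and $\|vv^*\phi(e_{11})-vv^*\|<\epsilon$; and
\item $\|[a,v]\|<\epsilon$ and $\|[a,\phi(b)]\|<\epsilon$ for all $a\in F$ and all $b\in M_n$ of norm one.
\end{enumerate}
Then $A$ is $\ZZ$-stable.
\end{thm}

We need one geometric estimate. Let $Y$ be an $R$-net. The (Voronoi) \emph{cell} with \emph{centre} $y\in Y$ is the set $C$ of points of $\R^d$ whose nearest point in $Y$ is $y$, with ties broken by the lexicographic order. The cells partition $\R^d$. Each is convex, being an intersection of half-spaces, and contains $B_{R/2}(y)$. Since $Y$ is relatively dense, the cells have uniformly bounded diameter, and $C-y$ is a local function of $y$. For $\xi\in C$, put $\depth(\xi)=\dist(\xi,\R^d\setminus C)$. An \emph{$\ell$-cube} is a translate of $[0,\ell)^d$.

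\begin{lemma}\label{room}
Let $r,\ell,N>0$. Call a point \emph{shallow} if its depth is less than $3r$, and let $\beta(C)$ be the number of shallow punctures in $C$. If $R$ is large enough, then every cell $C$ of an $R$-net contains more than $N\beta(C)$ disjoint $\ell$-cubes without shallow points.
\end{lemma}
\begin{proof}
Let $\kappa$ bound the number of punctures in an $\ell$-cube. Put $s=3r+\ell\sqrt d$ and $\eta=2s/R$, and assume $\eta<1$. Take the centre of $C$ as the origin. Then $B_s(0)\subset\eta C$, so by convexity
\[
(1-\eta)C+B_s(0)\subset C\qquad\text{and}\qquad C+B_s(0)\subset(1+\eta)C.
\]
Partition $\R^d$ into $\ell$-cubes. Those which meet $(1-\eta)C$ lie in $C$ and have no shallow points, and there are at least $(1-\eta)^d\vol(C)/\ell^d$ of them. The other cubes which meet $C$ lie in $(1+\eta)C\setminus(1-\eta)C$, so
\[
\beta(C)\le\kappa\big((1+\eta)^d-(1-\eta)^d\big)\vol(C)/\ell^d.
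\]
It suffices to take $R$ so large that $N\kappa\big((1+\eta)^d-(1-\eta)^d\big)<(1-\eta)^d$.
\end{proof}

Here is the idea of the proof. We arrange nearly all of the cells in $n$-tuples of identical cells, and let $M_n$ permute the members of each tuple, with a weight which dies away towards their boundaries. This defines $\phi$. The defect $1-\phi(1)$ is a function supported near the boundaries and on the few leftover cells. The partition of unity cuts it into pieces whose diameter does not depend on the size of the cells. By repetitivity, a cube of fixed size contains a copy of any such piece, and the first cells of the tuples contain enough cubes to give each piece its own. The operator $v$ moves each piece to its copy.

\begin{thm}\label{Zstable}
The algebra $\Apunc$ is $\ZZ$-stable.
\end{thm}
\begin{proof}
Fix $n\in\N$. For each $r>0$ we construct a c.p.c.\ order zero map $\phi:M_n\to\Apunc$ and an element $v\in\Apunc$ with
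\begin{equation}\label{relations}
v^*v=1-\phi(1)\qquad\text{and}\qquad\phi(e_{11})v=v,
\end{equation}
such that $\phi(e_{ij})=b_ib_j^*$ and $v=v_1+\cdots+v_m$, where all the $b_j$ and $v_k$ are $(r,1+\sqrt m)$-shifts. By Lemma~\ref{central}, these shifts and their adjoints are approximately central as $r\to\infty$. Since $m$ and $n$ do not depend on $r$, Theorem~\ref{criterion} will then apply.

\smallskip
\emph{Step 1: Tuples and cubes.}
By Lemma~\ref{classes}, there is an $\ell$ such that, for every $x\in\Lambda$, every $\ell$-cube contains a ball $B_{4r}(x')$ with $x'\sim_{5r}x$. Choose a net whose cells satisfy Lemma~\ref{room} with $N=mn$. Two cells have the same \emph{type} if some translation carries the first onto the second, and carries the tiles with puncture in the first onto the tiles with puncture in the second. There are finitely many types, say $M$, and each cell contains at most $D$ punctures, say.

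Now take an $R'$-net, and group our cells into \emph{blocks} according to the cell of the $R'$-net in which their centres lie. The blocks have uniformly bounded diameter. The centres are relatively dense, so for large $R'$ every block consists of at least $nM+mn^2MD$ cells. The word ``cell'' will always refer to the first net.

In each block, form as many disjoint $n$-tuples $(C_1,\ldots,C_n)$ of distinct cells of the same type as possible. Fewer than $nM$ cells are left over, so there are at least $mnMD$ tuples. Call a puncture \emph{exceptional} if it is shallow or lies in a leftover cell. The first cell of each tuple contains at least
\[
mn\beta(C_1)+1=m\big(\beta(C_1)+\cdots+\beta(C_n)\big)+1
\]
disjoint $\ell$-cubes without shallow points, while the leftover cells of the block contain at most $nMD$ punctures. Summing over the tuples, we have at least $m$ of these cubes for each exceptional puncture in the block. So to each exceptional $x$ and each $k\in\{1,\ldots,m\}$ we can assign one such cube $Q_k(x)$ from the block of $x$, with distinct pairs $(x,k)$ receiving disjoint cubes. By the choice of $\ell$, there are vectors $q_k(x)$ such that
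\begin{equation}\label{copy}
x+q_k(x)\sim_{5r}x\qquad\text{and}\qquad B_{4r}(x+q_k(x))\subset Q_k(x).
\end{equation}

These choices involve only the cells of one block and the tiles within bounded distance of it. For large $s$, those data are determined up to translation by the $\sim_s$-class of the corresponding point of the $R'$-net. We make the choices for one block from each class and translate them to the others. This ensures that all the functions defined below are local.

\smallskip
\emph{Step 2: The map $\phi$.}
Define $\theta:\Lambda\to[0,\pi/2]$ to be $0$ on leftover cells, and elsewhere put
\[
\theta(x)=\min\big\{\pi/2,\ \max\{0,\ \depth(x)/r-1\}\big\}.
\]
Then $\theta(x)=\pi/2$ unless $x$ is exceptional, and $B_r(x)$ lies in the cell of $x$ whenever $\theta(x)>0$. Depth is $1$-Lipschitz on each cell, and points $x,y$ in different cells both have depth at most $|x-y|$. Hence $\theta$ is $(1/r)$-Lipschitz, as is its product with the indicator function of any union of cells.

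Let $\Lambda_j$ be the set of punctures lying in the $j$-th cell of some tuple. For a puncture $x$ in the first cell of $(C_1,\ldots,C_n)$, let $p_j(x)$ be the vector which translates $C_1$ onto $C_j$. Then $u_j=S(1_{\Lambda_1},p_j)$ is a partial isometry from $\ell^2(\Lambda_1)$ onto $\ell^2(\Lambda_j)$, and it commutes with $\theta$. So the $u_iu_j^*$ are matrix units commuting with $\theta$, and
\[
\phi(e_{ij})=(\sin^2\theta)\,u_iu_j^*
\]
defines a c.p.c.\ order zero map with $\phi(1)=\sin^2\theta$ and $\phi(e_{11})=1_{\Lambda_1}\sin^2\theta$.

We have $\phi(e_{ij})=b_ib_j^*$, where $b_j=u_j\sin\theta=S(1_{\Lambda_1}\sin\theta,p_j)$. If $x\in\Lambda_1$ and $\theta(x)>0$, then $B_r(x)$ lies in a single cell, so $p_j$ is constant on $\Lambda\cap B_r(x)$ and $x+p_j(x)\sim_rx$. Thus $b_j$ is an $(r,1)$-shift.

\smallskip
\emph{Step 3: The element $v$.}
Take $h_1,\ldots,h_m$ from Lemma~\ref{partition} and put $g_k=h_k\cos\theta$. This function is $((1+\sqrt m)/r)$-Lipschitz, and is supported on exceptional punctures. For $x\in\supp g_k$, let $\hat x$ be the lexicographically first point of the $r$-component of $x$ in $\supp g_k$, and put $p_k'(x)=q_k(\hat x)$. Since $\supp g_k\subset\supp h_k$, we have $|x-\hat x|\le4r$. So \eqref{nearby} and \eqref{copy} show that $x+p_k'(x)$ is a puncture, with
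\[
x+p_k'(x)\sim_rx\qquad\text{and}\qquad x+p_k'(x)\in Q_k(\hat x).
\]
Each component is thus translated into its own cube, and the map $(x,k)\mapsto x+p_k'(x)$ is injective. It follows that the operators $v_k=S(g_k,p_k')$ are $(r,1+\sqrt m)$-shifts with mutually orthogonal ranges. Their sum $v$ satisfies
\[
v^*v=\sum_{k=1}^mg_k^2=\cos^2\theta=1-\phi(1).
\]
Finally, the punctures in the cubes $Q_k(x)$ belong to $\Lambda_1$ and are not exceptional. The function $\phi(e_{11})$ therefore equals $1$ on them, which gives $\phi(e_{11})v=v$. This establishes \eqref{relations}, and completes the proof of Theorem~\ref{main}.
\end{proof}

\end{document}
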